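\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}

\newcommand{\oone}{$\Omega_1$}
\newcommand{\otwo}{$\Omega_2$}
\newcommand{\othr}{$\Omega_3$}
\newcommand{\oen}{$\Omega_n$}

\begin{document}

\title{Counting Corners Shows That Every Reidemeister Move is Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Hagge's theorem that every knot type has two diagrams which can be related only by using all three kinds of Reidemeister move. The second move is detected by a signed count of the corners of each face. One of the two diagrams may be chosen arbitrarily.
\end{abstract}

\maketitle

\section{Introduction}

Two diagrams of the same knot are joined by planar isotopies and Reidemeister moves \cite{Re}. An \oone-move adds or removes a kink, an \otwo-move adds or removes two crossings by sliding one strand over another, and an \othr-move passes a strand across a crossing. Following \cite{Ha}, we call two diagrams of the same knot {\em \oen-dependent} if every sequence of moves joining them contains an \oen-move.

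\"Ostlund \cite{Oe} found pairs for every knot type that are both \oone-dependent and \othr-dependent, and Manturov \cite{Ma} found \otwo-dependent pairs for certain composite knots. Hagge \cite{Ha} proved that every knot type has a pair that is dependent in all three senses. He exhibits a special diagram of the unknot, determines everything that can be reached from it without \otwo-moves, counts isolated copies of its Gauss diagram in connected sums, and finally appeals to \"Ostlund's result. Cheng and Gao \cite{CG} used quandles to show that one diagram of the pair can be prescribed, for links as well as knots. Other proofs that \otwo\ is needed follow a decomposition of a plane curve into boxes through a sequence of moves \cite{HY, IT}, or use colorings and cocycles for virtual knots \cite{OSY}.

We prove Hagge's theorem, with one diagram prescribed, by attaching to each kind of move a number that the other two kinds preserve. The new ingredient is the number for \otwo, whose invariance comes down to the fact that $x+y+z=0$ implies $x=-y-z$. There is no need to describe the diagrams reachable without \otwo-moves, or to recognize a complicated picture as the unknot, and no earlier independence result is used.

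Several ideas are borrowed. The rigidity of alternating diagrams without 1-gons or 2-gons is pointed out in \cite{Ha}, and faces that can never shrink to triangles appear in \cite{HY}. Labels on crossings whose signed sum vanishes around the triangle of an \othr-move are familiar from Manturov's theory of parity and Nikonov's oriented version of it \cite{IMN, Ni}. Our number for \othr\ is an unsigned variant of the subdiagram counts of \cite{Oe}.

\section{Main Theorem}

We first define a number $\mu$ that only \otwo-moves can change, and increase it by pushing a finger along a fixed arc with eight crossings. The same arc then gives a number $\nu$ that only \othr-moves can change. The parity of the number of crossings takes care of \oone.

A {\em face} of a diagram is a component of its complement in the plane, and an {\em edge} is a piece of the curve between consecutive crossings. Each crossing has four {\em corners}, and an {\em $n$-gon} is a face with $n$ corners. Give a corner the sign $+1$ if the over strand sweeps through it when turned counterclockwise onto the under strand, and $-1$ otherwise. Then:
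\begin{enumerate}
\item[(a)] At a crossing, adjacent corners have opposite signs and opposite corners have equal signs.
\item[(b)] The two corners along one side of an edge have opposite signs if the edge is over at both ends or under at both ends. Otherwise they have equal signs.
\end{enumerate}

Suppose some of the crossings of a diagram $D$ are marked. The {\em charge} of a face is the sum of the signs of its corners at marked crossings. Call the marking {\em good} if no face has charge $\pm1$ or $\pm2$. For instance, the empty marking is good. Let $\mu(D)$ be the largest number of marked crossings in a good marking.

\begin{lmm}\label{mu}
The number $\mu$ is unchanged by \oone-moves and \othr-moves.
\end{lmm}

\begin{proof}
We carry any good marking across the move, in either direction, to a good marking of the same size.

The crossing of a kink is unmarked, since otherwise its 1-gon would have charge $\pm1$. Adding or removing an unmarked kink only adds or removes a face of charge $0$.

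Draw an \othr-move in a round disc with the six ends equally spaced. The move then consists of giving the contents of the disc a half turn, and we let the marks turn with them. Let $x,y,z\in\{0,\pm1\}$ be the contributions of the three corners of the triangle to its charge. The top strand is over at both its crossings, so by (b) two of these corners have opposite signs. Hence $|x+y+z|\le2$, and since the marking is good,
\[
x+y+z=0.
\]
The rest of the disc consists of six sectors (Figure~\ref{sectors}). By (a), the sector meeting the triangle only at the vertex labeled $x$ contributes $x$ to the charge of its face, and the opposite sector contributes $-y-z=x$. The same holds for the other two pairs of opposite sectors. The half turn exchanges opposite sectors, so it changes no charge.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[dotted] (0,0) circle (2.4);
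\foreach \t in {0,120,240}
  \draw[thick, rounded corners, rotate=\t] (-2.4,0)--(-1.7,-.5)--(1.7,-.5)--(2.4,0);
\node at (90:.5) {$x$};   \node at (210:.5) {$y$};   \node at (330:.5) {$z$};
\node at (90:1.8) {$x$};  \node at (210:1.8) {$y$};  \node at (330:1.8) {$z$};
\node at (270:1.4) {$-y-z$};
\node at (30:1.5) {$-x-z$};
\node at (150:1.5) {$-x-y$};
\end{tikzpicture}
\caption{Contributions to the charges in the disc of an \othr-move.}\label{sectors}
\end{figure}

Let $\alpha$ be the alternating arc in Figure~\ref{arc}. It is the usual diagram of the knot $8_{18}$, cut open along an edge between two 3-gons. Both of its ends lie in the unbounded face. Its bounded faces are six 3-gons and two 4-gons, so when all eight crossings are marked, (b) shows that they have charges $\pm3$ and $\pm4$. The unbounded face is made from two adjacent 3-gons and has charge $3-3=0$.

\begin{figure}[ht]
\centering
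\begin{tikzpicture}[scale=1.1]
\begin{scope}[thick, rounded corners]
\draw (-1,0)--(.87,0);
\draw (1.13,0)--(2.87,0);
\draw (3.13,0)--(5,0)--(5,3)--(0,3)--(0,.13);
\draw (0,-.13)--(0,-1)--(2,-1)--(2,-.13);
\draw (2,.13)--(2,2)--(4,2)--(4,.13);
\draw (4,-.13)--(4,-2)--(1,-2)--(1,-1.13);
\draw (1,-.87)--(1,1)--(1.87,1);
\draw (2.13,1)--(3,1)--(3,-1.87);
\draw[->] (3,-2.13)--(3,-3);
\end{scope}
\foreach \n/\a/\b in {1/0/0, 2/1/-1, 3/1/0, 4/2/0, 5/2/1, 6/3/0, 7/4/0, 8/3/-2}
  \node at (\a-.17,\b+.17) {\tiny \n};
\node at (.45,-.5) {$-3$};  \node at (1.5,-.5) {$+3$};
\node at (1.45,.55) {$-3$}; \node at (2.45,.55) {$+3$};
\node at (3.3,1.5) {$-3$};  \node at (3.5,-1) {$+3$};
\node at (2.1,-1.5) {$-4$}; \node at (1,2) {$+4$};
\node at (-.3,-2) {$0$};
\end{tikzpicture}
\caption{The arc $\alpha$, with its crossings numbered and the charge of each face shown.}\label{arc}
\end{figure}

To {\em add a finger} to a diagram, place a small copy of $\alpha$ in one of its faces, with the initial end attached to an edge. Then push a thin finger of that edge along $\alpha$, letting the finger pass over or under itself as $\alpha$ does. Each crossing of $\alpha$ gives four new crossings, at the vertices of a small square, and these are created by two \otwo-moves.

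\begin{thrm}\label{finger}
If $E$ is obtained from $D$ by adding a finger, then $\mu(E)\ge\mu(D)+32$. In particular, $D$ and $E$ are \otwo-dependent.
\end{thrm}

\begin{proof}
Take a largest good marking of $D$, and mark the $32$ new crossings as well. Each side of a small square is over at both ends or under at both ends. The new corners inside the finger pair off along these sides, so by (b) they contribute $0$ to every face. The new corners outside the finger are just the corners of $\alpha$, with the same signs.

Consequently the new faces inside the finger have charge $0$, those coming from bounded faces of $\alpha$ have charge $\pm3$ or $\pm4$, and every face of $D$ keeps its charge. So the marking of $E$ is good. The last assertion follows from Lemma~\ref{mu}.
\end{proof}

We turn to \othr. The {\em Gauss word} of a diagram is the cyclic list of the crossings met in one trip along the knot. Words are compared up to rotation, reversal and renaming of letters. Reading along $\alpha$ gives
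\[
w=1\;3\;4\;6\;7\;1\;2\;4\;5\;7\;8\;2\;3\;5\;6\;8 .
\]
Two properties of this cyclic word can be read off directly.
\begin{enumerate}
\item[(c)] No letter is adjacent to itself, and no two letters are adjacent twice.
\item[(d)] Each letter in the list $1,4,7,2,5,8,3,6$ is interlaced with the next, meaning that the two occur in the pattern $a\cdots b\cdots a\cdots b$.
\end{enumerate}
A {\em copy} of $w$ in $D$ is a set of eight crossings such that deleting all other letters from the Gauss word of $D$ leaves $w$. Let $\nu(D)$ be the number of copies modulo $2$.

\begin{lmm}\label{nu}
The number $\nu$ is unchanged by \oone-moves and \otwo-moves.
\end{lmm}

\begin{proof}
Consider the direction in which crossings are created. An \oone-move inserts $aa$ into the Gauss word, and by (c) no copy contains $a$. An \otwo-move inserts $ab$ in one place and $ab$ or $ba$ in another. By (c) no copy contains both $a$ and $b$, and exchanging $a$ with $b$ pairs off the copies that contain exactly one of them.
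\end{proof}

\begin{thrm}\label{main}
For every knot diagram $D$ there is a diagram $D'$ of the same knot such that the pair is \oone-dependent, \otwo-dependent and \othr-dependent. In particular, every knot type has such a pair.
\end{thrm}

\begin{proof}
Change the crossings of $\alpha$ so that each is first met on its over strand. The result is a descending, hence unknotted, $(1,1)$-tangle, that is, a tangle with one strand. Insert it into an edge of $D$ to get $D_1$. Add a kink to $D_1$, and then a finger, to get $D'$. This is a diagram of the same knot as $D$.

The diagram $D'$ has $8+1+32=41$ more crossings than $D$. Only \oone-moves change the parity of the number of crossings, so an \oone-move is needed.

A good marking of $D$ stays good in $D_1$ if the new crossings are left unmarked. By Lemma~\ref{mu} and Theorem~\ref{finger}, $\mu(D')\ge\mu(D_1)+32>\mu(D)$, so an \otwo-move is needed.

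The Gauss word of $D_1$ is that of $D$ with $w$ inserted as a block. No new letter is interlaced with an old one, so by (d) a copy consists entirely of old letters or entirely of new ones. Thus $D_1$ has exactly one more copy than $D$. The kink and the finger are made by \oone-moves and \otwo-moves, so Lemma~\ref{nu} gives $\nu(D')=\nu(D_1)\ne\nu(D)$. Hence an \othr-move is needed.
\end{proof}

This completes the proof of the main theorem. It applies equally to links, if $\nu$ counts copies in the words formed by the self-crossings of the individual components.

Hagge derives his result from the following rigidity statement \cite[Theorem~1]{Ha}, which we have not used. We include it so that all the theorems of \cite{Ha} are covered. The proof is a condensed form of his, with an ending that he suggests.

\begin{thrm}
Let $D$ be a knot diagram that has no 0-gons, 1-gons or 2-gons and admits no \othr-move. Up to planar isotopy, a sequence of \oone-moves and \othr-moves can only replace the edges of $D$ by unknotted $(1,1)$-tangles. If $D'$ is obtained by an \otwo-move crossing two distinct edges of $D$, then $D$ and $D'$ are \otwo-dependent.
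\end{thrm}

\begin{proof}
Choose disjoint discs, one around the middle of each edge, and suppose that all moves so far have taken place in these discs. A face with a corner at a crossing of $D$ has all the corners of a face of $D$. It therefore has at least three, and if it has exactly three it admits no \othr-move. So the 1-gon or 3-gon of the next move has no vertex at a crossing of $D$, and hence lies in one disc. A new kink can also be isotoped into a disc. The first assertion follows by induction.

The diagram $D'$ has two more crossings than $D$. It has no 1-gon, because each part of the face divided by the move has both an old corner and a new one. But a $(1,1)$-tangle with one or two crossings has word $aa$, $aabb$ or $abba$, since the Jordan curve theorem excludes $abab$, and so it contains a 1-gon. Thus $D'$ is not of the form just described.
\end{proof}

\end{document}
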